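\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title[Cone surfaces with arbitrary angles]{Minimal diffeomorphisms between hyperbolic cone surfaces with arbitrary angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\gen}{\mathsf{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{Theo}{Main Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
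\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\begin{abstract}
We determine which pairs of hyperbolic surfaces with cone points and cusps are related by a minimal diffeomorphism isotopic to the identity. For any angles there is at most one such map, and it always exists when the angles are at most $\pi$. As soon as one angle exceeds $\pi$, it exists only for a closed nowhere dense set of pairs, which we parametrize; the only exceptions are the sphere with three marked points and the torus with one. If the cone points are allowed to move, there is a unique homeomorphism of least area for angles up to $2\pi$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $g_1,g_2$ be Riemannian metrics on a surface $S$. We call a diffeomorphism $\Psi:(S,g_1)\to(S,g_2)$ \textbf{minimal} when its graph has zero mean curvature in $(S\times S,g_1\oplus g_2)$. The metric induced on the graph is $g_1+\Psi^*g_2$; we write $X_\Psi$ for its conformal structure and $\Area(\Psi)$ for its area. If $\Psi$ is minimal, the two projections of the graph are harmonic, with opposite Hopf differentials $\Phi_\Psi$ and $-\Phi_\Psi$. By work of Labourie \cite{Lab} and Schoen \cite{Sch}, each isotopy class of diffeomorphisms between closed hyperbolic surfaces contains exactly one minimal map. The case of two cusped surfaces is covered by the theorem of Bonsante and Schlenker on the hyperbolic plane \cite{BS}.

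Now let $\Sigma$ be a closed connected oriented surface of genus $\gen$, let $\fp=\{p_1,\dots,p_n\}\subset\Sigma$, and put $\Sigma_\fp=\Sigma\setminus\fp$. Say that $\alpha\in[0,\infty)^n$ is \textbf{admissible} if $\chi(\Sigma)+\sum_i(\alpha_i-1)<0$. The Fricke space $\F_\alpha$ consists of the isotopy classes of hyperbolic metrics on $\Sigma_\fp$ with angle $2\pi\alpha_i$ at $p_i$, where angle $0$ means a cusp. For $\alpha,\alpha'\in(0,\frac12)^n$, Toulisse \cite{Tou1} proved that any $g_1\in\F_\alpha$ and $g_2\in\F_{\alpha'}$ are related by a minimal diffeomorphism isotopic to the identity, and that it is unique if $\alpha_i<\alpha_i'$ for all $i$. In \cite{Tou2} he proved existence and uniqueness of an area-preserving one when $\alpha=\alpha'\in(0,\frac12)^n$.

Uniqueness has since been studied without curvature assumptions. Markovi\'c \cite{Mar} proved it on closed surfaces. Sagman \cite{Sag}, on the disk, and Sagman and \v Sari\'c \cite{SS}, on arbitrary conformally hyperbolic surfaces, proved it among maps whose projections are quasiconformal and have integrable Hopf differentials. These results do not address existence.

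We treat existence and uniqueness for all angles. Diffeomorphisms are smooth on $\Sigma_\fp$, and nothing is assumed about their derivatives near $\fp$. Let $\Q(\fp)$ be the bundle, over the Teichm\"uller space of $\Sigma_\fp$, of quadratic differentials which are holomorphic on $\Sigma_\fp$ and have at most simple poles at $\fp$.

\begin{Theo}
Let $\alpha,\alpha'\in[0,\infty)^n$ be admissible. Let $\M\subset\F_\alpha\times\F_{\alpha'}$ be the set of pairs $(g_1,g_2)$ for which there is a minimal diffeomorphism $\Psi:(\Sigma_\fp,g_1)\to(\Sigma_\fp,g_2)$ isotopic to the identity.
\begin{enumerate}
\item[(i)] For every pair in $\M$, the map $\Psi$ is unique and quasiconformal. Its area is finite and strictly smaller than that of any other diffeomorphism isotopic to the identity.
\item[(ii)] The set $\M$ is closed, and $(g_1,g_2)\mapsto(X_\Psi,\Phi_\Psi)$ is a homeomorphism from $\M$ onto
$$\big\{(X,\Phi)\in\Q(\fp):\ \ord_{p_i}\Phi\geq 2\max(\alpha_i,\alpha_i')-2\ \text{ for all } i\big\}.$$
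\item[(iii)] If all the angles are at most $\pi$, or if $(\gen,n)$ is $(0,3)$ or $(1,1)$, then $\M=\F_\alpha\times\F_{\alpha'}$.
\item[(iv)] In every other case, $\M$ is nowhere dense.
\end{enumerate}
\end{Theo}

Thus the theorem of \cite{Tou1} holds on the closed range $[0,\pi]$, with no comparison between the angles, and this range cannot be enlarged. What (i) adds to \cite{SS} is that the hypotheses made there hold automatically for cone metrics.

For angles between $\pi$ and $2\pi$, the obstruction comes from asking cone points to be sent to cone points. Let $\D(\fp)$ be the set of homeomorphisms of $\Sigma$ which are isotopic to the identity relative to $\fp$ and restrict to diffeomorphisms between complements of finite sets.

\begin{theo}\label{free}
Assume $\chi(\Sigma_\fp)<0$, where $\fp$ may be empty, and let $\fq_1,\fq_2\subset\Sigma_\fp$ be finite. For $j=1,2$, let $g_j$ be a hyperbolic metric on $\Sigma\setminus(\fp\cup\fq_j)$ with angles in $[0,\pi]$ at $\fp$ and in $[0,2\pi]$ at $\fq_j$. Then exactly one $\Psi\in\D(\fp)$ has least area. It is quasiconformal, and it is a minimal diffeomorphism away from $\fp\cup\fq_1\cup\Psi^{-1}(\fq_2)$.
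\end{theo}

In particular, take two closed hyperbolic cone surfaces of the same genus $\gen\geq2$, with angles at most $2\pi$ and possibly different numbers of cone points. In each isotopy class there is a unique homeomorphism of least area between them.

The proof in \cite{Tou1} minimizes an energy on Teichm\"uller space and rests on the harmonic maps of Gell-Redman \cite{GR}. We go in the opposite direction: we build the two metrics from $(X,\Phi)$, and show that this construction is injective and proper. This is the scheme of Wolf's parametrization of Teichm\"uller space \cite{Wolf}. The same passage from $(X,\Phi)$ to a pair of metrics appears in the work of Krasnov and Schlenker on maximal surfaces \cite{KS}, where the angle $\pi$ already plays a special role. For spherical cone surfaces, El Emam and Seppi \cite{ES} noted the analogous relation between angles and orders of vanishing.

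Section \ref{cone} constructs the cone metric with a given Hopf differential and proves that it varies continuously.

Section \ref{area} proves an area inequality, and deduces injectivity and properness.

Section \ref{minimal} contains the proofs of the two theorems. Its main step is the analysis of an arbitrary minimal diffeomorphism near a marked point.

For a pair outside $\M$, no diffeomorphism isotopic to the identity has least area. We expect minimizing sequences to collapse arcs of the foliations of a quadratic differential, as in Kuwert's work on harmonic maps to flat cone surfaces \cite{Kuw}. We do not prove this here.

\section{Cone metrics and quadratic differentials}\label{cone}

\subsection{Local models}
For $a\geq 0$, the \textbf{model end of angle $2\pi a$} is
$$dr^2+a^2\sinh^2r\,d\theta^2\quad(r\to0)\ \text{ if }a>0,\qquad dt^2+e^{-2t}d\theta^2\quad(t\to\infty)\ \text{ if }a=0,$$
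with $\theta\in\RR/2\pi\mathbb Z$. In a suitable conformal coordinate these metrics are
\begin{equation}\label{model}
\frac{4a^2|z|^{2a-2}}{(1-|z|^{2a})^2}|dz|^2\qquad\text{and}\qquad\frac{|dz|^2}{|z|^2\log^2|z|}.
\end{equation}

\begin{theo}[Nitsche \cite{Nit}; in this form \cite{FSX}]\label{nitsche}
A conformal metric of curvature $-1$ on a punctured disk has one of the forms \eqref{model} in some holomorphic coordinate centered at the puncture.
\end{theo}

\subsection{Fricke and Teichm\"uller spaces}
Fix a finite set $\fr\subset\Sigma$ with $\chi(\Sigma_\fr)<0$, and an admissible $\alpha\in[0,\infty)^\fr$.

\begin{Def}
A \textbf{metric of type $\alpha$} is a smooth metric of curvature $-1$ on $\Sigma_\fr$ whose end at each $p\in\fr$ is isometric to the model end of angle $2\pi\alpha_p$.
\end{Def}

By the Gauss--Bonnet formula, its area is $A_\alpha=-2\pi(\chi(\Sigma)+\sum_p(\alpha_p-1))$.

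A point of the Teichm\"uller space $\T(\fr)$ is represented by a closed Riemann surface $X$ and an orientation-preserving homeomorphism $m:\Sigma\to X$, up to biholomorphism and isotopy relative to $\fr$. When there is only one marking, we use it to identify $X$ with $\Sigma$.

\begin{theo}[Heins \cite{Hei}; see also \cite{McO,Tro}]\label{unif}
Each $X\in\T(\fr)$ carries exactly one conformal metric $\sigma_\alpha(X)$ of type $\alpha$.
\end{theo}

This identifies the Fricke space $\F_\alpha$ with $\T(\fr)$, and we give it the corresponding topology. We use the following standard facts (see \cite{Hub,FM}).
\begin{enumerate}
\item[(T1)] $\T(\fr)$ is a complex manifold homeomorphic to $\RR^{2d}$, where $d=3\gen-3+|\fr|$. The bundle $\Q(\fr)$ has rank $d$, and $\|\Phi\|=\int|\Phi|$ is a continuous norm on it. For $\fp\subset\fr$ with $\chi(\Sigma_\fp)<0$, the forgetful map $\T(\fr)\to\T(\fp)$ is a holomorphic submersion, and $\Q(\fp)$ pulls back to a subbundle of $\Q(\fr)$.
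\item[(T2)] A convergent sequence $X_\nu\to X$ can be represented by complex structures on $\Sigma$ which converge smoothly and agree with $X$ on a fixed neighborhood of $\fr$. Convergence in $\Q(\fr)$ is then locally uniform convergence on $\Sigma_\fr$.
\item[(T3)] If Beltrami coefficients on $X$ are bounded by a common constant less than $1$ and converge almost everywhere, the corresponding points converge in $\T(\fr)$.
\item[(T4)] A subset of $\T(\fr)$ is relatively compact if each essential simple closed curve has bounded length on it, for the complete hyperbolic metrics on $X\setminus\fr$.
\end{enumerate}

We identify a conformal metric $H|dz|^2$ with its density $H$, and write $\Delta=\partial_x^2+\partial_y^2$. The curvature $K$ is given by $\Delta\log H=-2KH$.

\begin{lemma}\label{max}
Let $w$ be an integrable function on a closed Riemann surface, and suppose $\Delta w=f$ as distributions, with $f$ an integrable density. If $f>0$ almost everywhere on $\{w>c\}$, then $w\leq c$ almost everywhere.
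\end{lemma}

\begin{proof}
Kato's inequality \cite[Lemma A.1]{Bre} gives $\Delta(w-c)^+\geq f\,\mathbf 1_{\{w>c\}}$. Pairing with the constant $1$ gives $\int_{\{w>c\}}f\leq0$.
\end{proof}

If $w$ is bounded, it suffices that the equation hold off a finite set. Indeed, one can remove a point with cutoffs $\psi(\log|z|/\log\varepsilon)$, whose gradients and Laplacians tend to $0$ in $L^1$.

\begin{lemma}\label{sigma}
Let $X_\nu\to X$ be represented as in \textup{(T2)}. Then $\sigma_\alpha(X_\nu)$ and $\sigma_\alpha(X)$ are bi-Lipschitz on $\Sigma_\fr$, with constants tending to $1$.
\end{lemma}

\begin{proof}
Let $\hat\sigma_\nu$ be the $X_\nu$-conformal metric with the same area form as $\sigma_\alpha(X)$. It equals $\sigma_\alpha(X)$ on a fixed neighborhood of $\fr$ and converges to it smoothly elsewhere. So its curvature satisfies $|K_\nu+1|\leq\varepsilon_\nu$ with $\varepsilon_\nu\to0$. The function $w=\log(\sigma_\alpha(X_\nu)/\hat\sigma_\nu)$ is bounded by \eqref{model}, and $\Delta w=2(e^w+K_\nu)\hat\sigma_\nu$. Lemma \ref{max}, applied to $\pm w$, gives $|e^w-1|\leq\varepsilon_\nu$.
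\end{proof}

\subsection{Metrics with prescribed Hopf differential}
Let $h$ be a Riemannian metric on an open subset of $X$. Its \textbf{Hopf differential} $\Phi=\phi\,dz^2$ is its $(2,0)$ part. There is a unique conformal metric $H>|\phi|$ such that
\begin{equation}\label{h}
h=\phi\,dz^2+\Big(H+\frac{|\phi|^2}{H}\Big)|dz|^2+\bar\phi\,d\bar z^2=H\Big|dz+\frac{\bar\phi}{H}d\bar z\Big|^2.
\end{equation}
The area density of $h$ is $J=H-|\phi|^2/H$.

\begin{lemma}\label{structure}
Assume that $\Phi$ is holomorphic.
\begin{enumerate}
\item[(a)] The metric $h$ has curvature $-1$ if and only if
\begin{equation}\label{eq}
\Delta\log H=2\big(H-|\phi|^2/H\big).
\end{equation}
\item[(b)] Suppose $h$ is defined on a punctured disk and has a model end of angle $2\pi a$ at $z=0$. Let $M(r)$ be the mean of $\log H$ on $\{|z|=r\}$. Then $rM'(r)\to2(a-1)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
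Put $w=\frac12\log H$ and $\omega=e^wdz+\bar\phi e^{-w}d\bar z$, so that $h=|\omega|^2$. Since $\phi$ is holomorphic,
$$d\omega=-(w_zdz-w_{\bar z}d\bar z)\wedge\omega=-i\,({*dw})\wedge\omega.$$
Thus $*dw$ is the Levi-Civita connection form in this coframe, and $\Delta w=-K_hJ$. This proves (a).

Along the circle $c_r=\{|z|=r\}$, the geodesic curvature form of $h$ is $d\arg\omega(\dot c_r)+{*dw}$. As $|\phi|<H$, the argument increases by $2\pi$. So the total geodesic curvature is $2\pi+\pi rM'(r)$. By Gauss--Bonnet, it also equals $2\pi a$ plus the $h$-area enclosed by $c_r$. That area tends to $0$, which proves (b).
\end{proof}

Metrics of the following kind have been constructed from Higgs bundles, in \cite{BBDH} for branched surfaces and in \cite{FX} for general angles. We need uniform bounds and continuity, so we give a direct proof. It uses sub- and supersolutions, as Wan \cite{Wan} did on the disk.

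\begin{prop}\label{wolf}
Let $(X,\Phi)\in\Q(\fr)$. There is a metric of type $\alpha$ on $X\setminus\fr$ with Hopf differential $\Phi$ if and only if
\begin{equation}\label{order}
\ord_p\Phi\geq2\alpha_p-2\quad\text{for all }p\in\fr.
\end{equation}
This metric, denoted $h_\alpha(X,\Phi)$, is unique, and the identity map from $X$ to it is quasiconformal. Its class in $\F_\alpha$ is a continuous function on the subset of $\Q(\fr)$ defined by \eqref{order}.
\end{prop}

\begin{proof}
\textbf{Necessity and uniqueness.} Let $h$ be such a metric, and let $z$ be a coordinate centered at $p\in\fr$. Since $H\leq J+|\phi|$, the density $H$ is integrable. By \eqref{eq}, $\log H$ is subharmonic, and hence so is $H$. The mean value inequality on the disk of center $z$ and radius $|z|/2$ shows that $|z|^2H$ is bounded near $0$. Therefore $\log(|z|^2H)$ extends subharmonically across $0$. By Lemma \ref{structure}(b), its Riesz measure has mass $4\pi\alpha_p$ at $0$. So $\log H$ is locally integrable and
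\begin{equation}\label{dist}
\Delta\log H=2J+4\pi(\alpha_p-1)\delta_0 .
\end{equation}

We have $M(r)=(2\alpha_p-2+o(1))\log r$. If $\Phi\neq0$, the mean of $\log|\phi|$ on $c_r$ is $(\ord_p\Phi)\log r+O(1)$. The inequality $|\phi|<H$ now gives \eqref{order}.

If $H'$ comes from a second such metric, \eqref{dist} gives $\Delta\log(H/H')=2(J-J')$ on all of $X$. Since $J$ is a strictly increasing function of $H$, Lemma \ref{max} gives $H\leq H'$. By symmetry, $H=H'$.

\medskip
\textbf{Existence.} Put $\sigma=\sigma_\alpha(X)$. By \eqref{model}, condition \eqref{order} and the bound $\ord_p\Phi\geq-1$ give a constant $B\geq1$ with $|\phi|\leq B\sigma$. Choose an even integer $N\geq8B$ and set
$$H_-=\Big(|\phi|^N+\tfrac12\sigma^N\Big)^{1/N},\qquad H_+=(1+B)\sigma .$$
Then $\sigma/2\leq H_-\leq H_+$. The metric $H_+$ is a supersolution of \eqref{eq}, because
$$H_+-\frac{|\phi|^2}{H_+}\geq\frac{1+2B}{1+B}\,\sigma\geq\sigma=\tfrac12\Delta\log H_+ .$$

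We check that $H_-$ is a subsolution. Let $\delta=\sigma^N/(2H_-^N)\in(0,1]$. For positive functions $a,b$ one has $(a+b)\Delta\log(a+b)\geq a\Delta\log a+b\Delta\log b$. This gives $\Delta\log H_-\geq2\delta\sigma$ off the zeros of $\phi$, and then everywhere by continuity. (If $\Phi=0$ the inequality is immediate.) It remains to see that
$$H_--\frac{|\phi|^2}{H_-}=H_-\big(1-(1-\delta)^{2/N}\big)\leq\delta\sigma .$$
Where $\delta\geq\frac12$, we have $H_-\leq\sigma$ and $1-(1-\delta)^{2/N}\leq\delta$. Where $\delta\leq\frac12$, we have $H_-\leq2B\sigma$ and $1-(1-\delta)^{2/N}\leq4\delta/N$. The inequality holds in both cases.

Solve the Dirichlet problem for \eqref{eq} between $H_-$ and $H_+$ on smooth domains exhausting $X\setminus\fr$. By interior estimates, a subsequence converges to a smooth solution with $H_-\leq H\leq H_+$. In particular,
\begin{equation}\label{bounds}
\frac\sigma2\leq H\leq(1+B)\sigma,\qquad\frac{|\phi|}{H}\leq\Big(1+\frac1{2B^N}\Big)^{-1/N}<1 .
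\end{equation}

Any solution satisfying \eqref{bounds} defines, by \eqref{h}, a metric $h$ of curvature $-1$ which is quasiconformal to $X$. The ends of $h$ are therefore conformally punctures. By Theorem \ref{nitsche}, the end at $p$ is a model end of some angle $2\pi a$. The first bound in \eqref{bounds} gives $M(r)/\log r\to2(\alpha_p-1)$, so $a=\alpha_p$ by Lemma \ref{structure}(b).

\medskip
\textbf{Continuity.} Let $(X_\nu,\Phi_\nu)\to(X,\Phi)$ satisfy \eqref{order}, with representatives as in (T2). Near $p$, put $k=\max(-1,\lceil2\alpha_p-2\rceil)$. The functions $z^{-k}\phi_\nu$ are holomorphic, and they are uniformly bounded by the maximum principle. By Lemma \ref{sigma}, a single $B$ works for all $\nu$, so \eqref{bounds} holds uniformly.

Interior estimates show that every subsequence of $(H_\nu)$ has a further subsequence converging locally smoothly to a solution for $(X,\Phi)$ which satisfies \eqref{bounds}. By the previous paragraph and uniqueness, the limit corresponds to $h_\alpha(X,\Phi)$. So the Beltrami coefficients of $h_\alpha(X_\nu,\Phi_\nu)$ with respect to $X$ converge pointwise to that of $h_\alpha(X,\Phi)$. They are uniformly bounded away from $1$ in modulus, and (T3) applies.
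\end{proof}

\section{Area functional on graphs}\label{area}

We set up both theorems at once. Assume $\chi(\Sigma_\fp)<0$. Let $\fq_1,\fq_2\subset\Sigma_\fp$ be finite sets, which are empty in the case of the Main Theorem, and put $\fr_j=\fp\cup\fq_j$. Let $\alpha\in[0,\infty)^{\fr_1}$ and $\alpha'\in[0,\infty)^{\fr_2}$ be admissible, with $\alpha\leq1$ on $\fq_1$ and $\alpha'\leq1$ on $\fq_2$.

Let $\Z$ be the set of triples $(X_1,X_2,\Phi)\in\T(\fr_1)\times\T(\fr_2)\times\Q(\fp)$ whose three entries lie over the same point of $\T(\fp)$. By (T1), $\Z$ is a nonempty manifold with
\begin{equation}\label{dim}
\dim\Z=\dim\T(\fr_1)+\dim\T(\fr_2).
\end{equation}
When $\fq_1=\fq_2=\emptyset$, it is just $\Q(\fp)$. Let $\Z_{\alpha,\alpha'}\subset\Z$ be the closed subset defined by
$$\ord_p\Phi\geq2\max(\alpha_p,\alpha'_p)-2\quad\text{for all }p\in\fp.$$

A point $\zeta\in\Z_{\alpha,\alpha'}$ is represented by a single Riemann surface $X$, two markings $m_1,m_2:\Sigma\to X$ which are isotopic relative to $\fp$, and a differential $\Phi$ on $X$. Since $\Phi$ is holomorphic at $m_j(\fq_j)$, condition \eqref{order} holds at those points as well. Proposition \ref{wolf} gives two metrics
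$$h_1=h_\alpha(X_1,\Phi),\qquad h_2=h_{\alpha'}(X_2,-\Phi),$$
with $h_j$ defined on $X\setminus m_j(\fr_j)$, and a continuous map
$$\Xi:\Z_{\alpha,\alpha'}\longrightarrow\F_\alpha\times\F_{\alpha'},\qquad\Xi(\zeta)=([h_1],[h_2]).$$

Suppose $\Xi(\zeta)=([g_1],[g_2])$. Then there are homeomorphisms $u_j:X\to\Sigma$ such that $u_j^*g_j=h_j$ and $u_j\circ m_j$ is isotopic to the identity relative to $\fr_j$. We put
$$\Psi_\zeta=u_2\circ u_1^{-1}\in\D(\fp).$$
This map is quasiconformal by Proposition \ref{wolf}. The goal of this section is the following result.

\begin{theo}\label{embedding}
The map $\Xi$ is injective and proper. If $\Xi(\zeta)=([g_1],[g_2])$, then $\Psi_\zeta$ has finite area and is the unique element of $\D(\fp)$ of least area for $(g_1,g_2)$.
\end{theo}

\subsection{An area inequality}
The next proposition is a form of Markovi\'c's ``new main inequality'' \cite{Mar}. The idea of comparing with the two foliations of $\Phi$ is taken from \cite{MS,Sag,SS}. We include a short proof, by the classical method of averaging over trajectories, which needs no control of $F$ near the punctures.

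\begin{prop}\label{ineq}
Let $X$ be a closed Riemann surface and $P\subset X$ a finite set with $\chi(X\setminus P)<0$. Let $\Phi$ be holomorphic on $X\setminus P$, with at most simple poles at $P$. Let $h_1,h_2$ be smooth metrics of finite area on the complement of a finite set, with Hopf differentials $\Phi$ and $-\Phi$. Then $h_1+h_2$ has finite area, and
$$\Area(h_1+F^*h_2)>\Area(h_1+h_2)$$
for every homeomorphism $F\neq\mathrm{id}$ which is isotopic to the identity relative to $P$ and is a diffeomorphism off a finite set.
\end{prop}

\begin{proof}
Let $\xi=2\operatorname{Re}\sqrt\Phi$ and $\eta=2\operatorname{Im}\sqrt\Phi$, which are locally defined up to sign. Put $A=\int|\xi\wedge\eta|=4\|\Phi\|$. We first show that
\begin{equation}\label{height}
\int_X|\xi\wedge F^*\eta|\geq A .
\end{equation}
We may assume $\Phi\neq0$. Give $X$ the singular flat metric $\xi^2+\eta^2$, and call the kernel of $\xi$ vertical. Let $V$ be the set of unit vertical vectors, with the measure $\lambda$ lifting the flat area; its mass is $2A$. Discard the finitely many trajectories which run into $P$, into a zero of $\Phi$, or into a point where $F$ is not smooth. On the rest of $V$, the vertical flow $\psi_s$ is defined for all times and preserves $\lambda$. The function $f(v)=|F^*\eta(v)|$ satisfies $\int_Vf\,d\lambda=2\int_X|\xi\wedge F^*\eta|$.

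Let $\tilde F$ be the lift of $F$ to the universal cover of $X\setminus P$ given by the isotopy. It commutes with deck transformations. So, for compact $K\subset X\setminus P$, there is a constant $C_K$ such that $\tilde F$ moves every point lying over $K$ by a flat distance less than $C_K$.

On the universal cover, any path joining the ends of a vertical arc of length $T$ has $\int|\eta|\geq T$. Indeed, the regular horizontal trajectories through distinct points of the arc are distinct, and each of them separates its ends \cite[\S\S14, 24]{Str}. Apply this to the image of the arc under $\tilde F$, completed by two paths of length less than $C_K$. We get
$$\int_0^Tf(\psi_sv)\,ds\geq T-2C_K$$
whenever $v$ and $\psi_Tv$ are both based in $K$. If $\varepsilon$ is the measure of the set of vectors not based in $K$, these $v$ form a set of measure at least $2A-2\varepsilon$. Integrating over $V$ gives, for $T>2C_K$,
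$$T\int_Vf\,d\lambda\geq(T-2C_K)(2A-2\varepsilon).$$
Divide by $T$, let $T\to\infty$, and then let $K$ exhaust $X\setminus P$. This proves \eqref{height}.

Now write $h_j=e_j|dz|^2\pm2\operatorname{Re}\Phi$. Positivity of $h_j$ means $e_j>2|\phi|$, so $\tau_j=(e_j-2|\phi|)|dz|^2$ is a conformal metric. We have
$$h_1=\tau_1+\xi^2,\qquad h_2=\tau_2+\eta^2 .$$
The three tensors $\tau_1$, $\tau_2$ and $\xi^2+\eta^2$ are conformal, and $\tau_j\leq h_j$. Hence
$$\Area(h_1+h_2)=\Area(\tau_1)+\Area(\tau_2)+A<\infty.$$

For positive semidefinite $2\times2$ matrices, $\sqrt{\det(a+b)}\geq\sqrt{\det a}+\sqrt{\det b}$. If both are definite, equality holds only when they are proportional. Together with \eqref{height}, this gives
\begin{align*}
\Area(h_1+F^*h_2)&\geq\Area(\tau_1+F^*\tau_2)+\int_X|\xi\wedge F^*\eta|\\
&\geq\Area(\tau_1)+\Area(\tau_2)+A.
\end{align*}
If equality holds, $F^*\tau_2$ is proportional to $\tau_1$. Then $F$ is conformal off a finite set, hence biholomorphic. It is isotopic to the identity on the hyperbolic surface $X\setminus P$, so it is the identity.
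\end{proof}

\subsection{Injectivity of $\Xi$}
Let $\Xi(\zeta)=([g_1],[g_2])$ and $\Psi\in\D(\fp)$. Put $F=u_2^{-1}\circ\Psi\circ u_1$. Then $u_1^*(g_1+\Psi^*g_2)=h_1+F^*h_2$. Proposition \ref{ineq}, with $P=m_1(\fp)$, shows that $\Psi_\zeta$ has finite area and is the unique minimizer.

Suppose that $\zeta'=(X',m_1',m_2',\Phi')$ has the same image, with associated maps $u_j'$. Then $\Psi_\zeta=\Psi_{\zeta'}$, so
$$f:=u_1^{-1}\circ u_1'=u_2^{-1}\circ u_2'$$
satisfies $f^*h_j=h_j'$ for $j=1,2$. The metrics $h_1+h_2$ and $h_1'+h_2'$ are conformal on $X$ and $X'$, so $f:X'\to X$ is biholomorphic. Taking $(2,0)$ parts gives $f^*\Phi=\Phi'$. Finally, $f\circ m_j'$ is isotopic to $m_j$ relative to $\fr_j$. Hence $\zeta=\zeta'$.

\subsection{Properness of $\Xi$}
Suppose that $\Xi(\zeta_\nu)=([g_{1,\nu}],[g_{2,\nu}])$ converges. By (T2) and Lemma \ref{sigma}, we may assume that the metrics $g_{j,\nu}$ converge uniformly on compact subsets of $\Sigma_{\fr_j}$.

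The conformal classes of $g_{1,\nu}$ and $g_{2,\nu}$ stay at bounded distance in $\T(\fp)$. So the Teichm\"uller maps $f_\nu\in\D(\fp)$ between them have dilatation at most some constant $L$. If $\lambda_1,\lambda_2$ are the singular values of $df_\nu$, then
$$\sqrt{(1+\lambda_1^2)(1+\lambda_2^2)}\leq1+\tfrac12(\lambda_1^2+\lambda_2^2)\leq1+L\lambda_1\lambda_2 .$$
Thus $\Area(f_\nu)\leq C:=A_\alpha+LA_{\alpha'}$. Write $h_{j,\nu}=e_{j,\nu}|dz|^2\pm2\operatorname{Re}\Phi_\nu$. Since $\Psi_{\zeta_\nu}$ has least area,
\begin{equation}\label{energy}
4\|\Phi_\nu\|\leq\int_{X_\nu}(e_{1,\nu}+e_{2,\nu})=\Area(\Psi_{\zeta_\nu})\leq C .
\end{equation}

Let $c$ be an essential simple closed curve in $\Sigma_{\fr_j}$. Choose a compact annulus $U\subset\Sigma_{\fr_j}$ around it, and a smooth function $\beta$ on $U$ equal to $0$ and $1$ on the two boundary curves. There is a constant $C_c$ with $|d\beta|_{g_{j,\nu}}\leq C_c$ for all $\nu$. The Dirichlet integral of $\beta\circ u_{j,\nu}$ on $u_{j,\nu}^{-1}(U)$ is at most
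$$2C_c^2\int e_{j,\nu}\leq2C_c^2C.$$
So this annulus has modulus at least $(2C_c^2C)^{-1}$. The hyperbolic length of $c$ at the point $X_{j,\nu}\in\T(\fr_j)$ is at most $\pi$ divided by this modulus, and is therefore bounded.

By (T4), both sequences $(X_{j,\nu})$ are relatively compact. By \eqref{energy} and (T1), $(\zeta_\nu)$ has a subsequence converging in $\Z$, and its limit lies in the closed set $\Z_{\alpha,\alpha'}$. This completes the proof of Theorem \ref{embedding}.

\section{Minimal diffeomorphisms and the angle $\pi$}\label{minimal}

\subsection{Existence}

\begin{prop}\label{existence}
Each $\Psi_\zeta$ is a minimal diffeomorphism away from $\fr_1\cup\Psi_\zeta^{-1}(\fr_2)$. If $\Z_{\alpha,\alpha'}=\Z$, then $\Xi$ is a homeomorphism onto $\F_\alpha\times\F_{\alpha'}$.
\end{prop}

\begin{proof}
Away from this finite set, $\Psi_\zeta$ is a diffeomorphism. Small variations of its graph supported in a disk are graphs of elements of $\D(\fp)$. By Theorem \ref{embedding}, the first variation of area vanishes.

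If $\Z_{\alpha,\alpha'}=\Z$, then by \eqref{dim} the map $\Xi$ is a continuous injection between manifolds of the same dimension. It is open by invariance of domain, and closed because it is proper. Its target is connected, so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Here $2\max(\alpha_p,\alpha'_p)-2\leq-1$ for all $p\in\fp$, so $\Z_{\alpha,\alpha'}=\Z$. By Proposition \ref{existence}, $([g_1],[g_2])=\Xi(\zeta)$ for some $\zeta$. By that proposition and Theorem \ref{embedding}, $\Psi_\zeta$ has the required properties.
\end{proof}

From now on $\fq_1=\fq_2=\emptyset$, so that $\Z=\Q(\fp)$.

\subsection{Uniqueness}
We must show that every minimal diffeomorphism is one of the maps $\Psi_\zeta$. A priori, its graph could have infinite area or an end of finite modulus, and $\Phi_\Psi$ could have an essential singularity. The next proposition excludes all of this.

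\begin{prop}\label{ends}
Let $g_1,g_2$ be metrics of types $\alpha,\alpha'$, and let $\Psi:(\Sigma_\fp,g_1)\to(\Sigma_\fp,g_2)$ be a minimal diffeomorphism isotopic to the identity. Then every end of $X_\Psi$ is a puncture, and $\Phi_\Psi$ has at most a simple pole there.
\end{prop}

\begin{proof}
Put $G=g_1+\Psi^*g_2$. The maps $u_1=\mathrm{id}$ and $u_2=\Psi$ are harmonic from $(\Sigma_\fp,G)$ to $(\Sigma_\fp,g_j)$. Their Hopf differentials $\phi_j\,dz^2$ are holomorphic, and $\phi_1+\phi_2=0$.

Fix $p\in\fp$. Both maps send a small annular neighborhood $E$ of the end $p$ into the model ends, and $u_j(x)\to p$ as $x\to p$. In the models,
\begin{equation}\label{hess}
\Hess(r^2/2)\geq g_j\ \text{ on a cone},\qquad\Hess t=-e^{-2t}d\theta^2\ \text{ on a cusp}.
\end{equation}
Recall also that $\Delta(f\circ u)=\tr(u^*\Hess f)$ when $u$ is harmonic.

\medskip
\textbf{The conformal type.} We claim that, after shrinking $E$, it carries a positive superharmonic function which tends to $+\infty$ at $p$. If $g_j$ has a cusp at $p$ for some $j$, take $t\circ u_j$. Otherwise, let $\rho^2=(r\circ u_1)^2+(r\circ u_2)^2$. By \eqref{hess}, $\Delta_G(\rho^2/2)\geq2$. Also $|\nabla\rho|_G\leq1$. So
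$$\Delta_G\log\rho=\rho^{-2}\big(\Delta_G(\rho^2/2)-2|\nabla\rho|_G^2\big)\geq0,$$
and we take $-\log\rho$.

Suppose $E$ were conformal to $\{\varepsilon<|z|<1\}$ with $\varepsilon>0$ and $p$ the inner end. By the minimum principle, our function would dominate $T\log|z|/\log\varepsilon$ for every $T>0$, which is absurd. So $E$ is a punctured disk, with a coordinate $z$ centered at $p$.

\medskip
\textbf{The order of the pole.} We show that, for $j=1,2$, the function $z^2\phi_j$ tends to a nonnegative real number as $z\to0$. Since $\phi_1+\phi_2=0$, both limits are then zero, which proves the proposition.

Suppose first that $g_j$ has a cone point at $p$. The function $(r\circ u_j)^2/2$ is bounded and subharmonic, so it extends subharmonically across $0$, with locally finite Riesz measure. By \eqref{hess} its Laplacian is at least $|du_j|^2$. Thus $u_j$ has finite energy near $0$. So $\phi_j$ is integrable, and $z^2\phi_j\to0$.

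Suppose now that $g_j$ has a cusp at $p$, and write $u_j=(t,\theta)$. The function $s=-t$ is bounded above and satisfies $\Delta s=f$, where $f=e^{-2t}|\nabla\theta|^2\geq0$. Moreover $\phi_j=s_z^2+e^{-2t}\theta_z^2$, so
$$|\phi_j-s_z^2|\leq f/4 .$$
Again $s$ extends subharmonically. On a small disk $D$, its Riesz measure is $2\pi c\,\delta_0+f$, with $c\geq0$ and $f\in L^1(D)$. Differentiating the Riesz decomposition gives, near $0$,
$$s_z=\frac{c}{2z}+b(z),\qquad b(z)=\frac1{4\pi}\int_D\frac{f(w)}{z-w}\,dA(w)+O(1).$$

Let $U_R=\{R<|z|<4R\}$. We have $\int_{U_R}|z-w|^{-1}dA(z)\leq CR\min(1,R/|w|)$. By dominated convergence,
$$\frac1R\int_{U_R}|b|\,dA\leq C\int_Df(w)\min(1,R/|w|)\,dA(w)+O(R)\longrightarrow0\quad\text{as }R\to0.$$
So the averages of $|zb|$ over $U_R$ tend to $0$. The averages of $|z|^2f$ tend to $0$ as well, because $f$ is integrable. Now
$$\big|z^2\phi_j-c^2/4\big|^{1/2}\leq(c|zb|)^{1/2}+|zb|+\tfrac12(|z|^2f)^{1/2}.$$
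By the Cauchy--Schwarz inequality, the averages of the left side over $U_R$ tend to $0$. The left side is subharmonic, so on $\{|z|=2R\}$ it is bounded by a fixed multiple of its average over $U_R$. Hence $z^2\phi_j\to c^2/4$.
\end{proof}

\begin{proof}[Proof of parts \textup{(i)} and \textup{(ii)} of the Main Theorem]
Let $\Psi$ be minimal and isotopic to the identity. By Proposition \ref{ends}, $\zeta=(X_\Psi,\Phi_\Psi)$ is a point of $\Q(\fp)$. The metrics $g_1$ and $\Psi^*g_2$ have types $\alpha$ and $\alpha'$, and Hopf differentials $\Phi_\Psi$ and $-\Phi_\Psi$. By the necessity and uniqueness statements in Proposition \ref{wolf}, $\zeta\in\Z_{\alpha,\alpha'}$ and these two metrics are $h_1$ and $h_2$. Therefore $\Xi(\zeta)=([g_1],[g_2])$ and $\Psi=\Psi_\zeta$. This map is quasiconformal, and Theorem \ref{embedding} gives the rest of (i).

Together with Proposition \ref{existence}, this also shows that $\M$ is the image of $\Xi$, and that $\Xi^{-1}(g_1,g_2)=(X_\Psi,\Phi_\Psi)$. The map $\Xi$ is a proper continuous injection between locally compact Hausdorff spaces, hence a homeomorphism onto a closed subset. This is (ii).
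\end{proof}

\subsection{Angles larger than $\pi$}

\begin{proof}[Proof of parts \textup{(iii)} and \textup{(iv)} of the Main Theorem]
For (iii), by Proposition \ref{existence} it suffices to check that $\Z_{\alpha,\alpha'}=\Q(\fp)$. This is clear if all the angles are at most $\pi$. If $(\gen,n)=(0,3)$, then $\Phi=0$. If $(\gen,n)=(1,1)$, then $\Phi$ has no pole, and admissibility forces $\alpha_1,\alpha'_1<1$.

For (iv), we have $\max(\alpha_i,\alpha_i')>\frac12$ for some $i$, and $2\gen-3+n>0$. Every $\Phi\in\Z_{\alpha,\alpha'}$ is holomorphic at $p_i$. Let $K_X$ be the canonical bundle of $X$. The line bundle $K_X^2(\sum_{k\neq i}p_k)$ has degree $4\gen-5+n>2\gen-2$. By Riemann--Roch, its sections form a hyperplane in the fiber of $\Q(\fp)$ over $X$. So $\Z_{\alpha,\alpha'}$ has empty interior in $\Q(\fp)$.

If $\M$ contained an open ball, $\Xi^{-1}$ would map it continuously and injectively into $\Q(\fp)$, a manifold of the same dimension. The image would be open and contained in $\Z_{\alpha,\alpha'}$, a contradiction. As $\M$ is closed, it is nowhere dense.
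\end{proof}

\begin{ex}
Let $(\gen,n)=(0,4)$. A nonzero element of $\Q(\fp)$ has a pole at each of the four points. So if one angle exceeds $\pi$, for instance if $\alpha=\alpha'=(\frac34,\frac14,\frac14,\frac14)$, then $\Z_{\alpha,\alpha'}$ is the zero section. In this case a minimal diffeomorphism isotopic to the identity exists only when $g_1$ and $g_2$ define the same point of $\T(\fp)$, and it is then conformal.
\end{ex}

For angles up to $2\pi$, Theorem \ref{free} gives a geometric description of $\M$.

\begin{cor}
Assume that all the angles are at most $2\pi$. Let $\fp'\subset\fp$ be the set of points where both angles are at most $\pi$, and assume $\chi(\Sigma_{\fp'})<0$. Then $(g_1,g_2)\in\M$ if and only if the element $\Psi_0$ of least area in $\D(\fp')$ belongs to $\D(\fp)$. Moreover, $\M$ is homeomorphic to a Euclidean space of dimension
$$\dim(\F_\alpha\times\F_{\alpha'})-2\,|\fp\setminus\fp'|.$$
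\end{cor}

\begin{proof}
The map $\Psi_0$ is given by Theorem \ref{free}, with $\fp'$ in place of $\fp$ and $\fq_1=\fq_2=\fp\setminus\fp'$. If $\Psi_0\in\D(\fp)$, it is a minimal diffeomorphism of $\Sigma_\fp$ isotopic to the identity. Conversely, let $\Psi$ be such a map. By (ii), the poles of $\Phi_\Psi$ lie in $\fp'$. Proposition \ref{ineq} with $P=\fp'$ then gives $\Psi=\Psi_0$.

Finally, $\Z_{\alpha,\alpha'}$ is the pull-back of $\Q(\fp')$ to the cell $\T(\fp)$. It is a subbundle of $\Q(\fp)$ of complex corank $|\fp\setminus\fp'|$, and (ii) gives the last statement.
\end{proof}

\begin{rem}
The minimal map $\Psi$ preserves area if and only if $\alpha=\alpha'$. Indeed, equation \eqref{eq} depends only on $|\phi|$, so if $\alpha=\alpha'$ then $h_1$ and $h_2$ have the same $H$, and hence the same area form. Conversely, equal area forms force equal densities $H$, and then $\alpha=\alpha'$ by Lemma \ref{structure}(b). So the Main Theorem also shows that $\pi$ is the sharp bound in the existence theorem for minimal Lagrangian maps of \cite{Tou2}.
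\end{rem}

\end{document}
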